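\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathbb I}
\newcommand{\bI}{\I_\bullet}
\newcommand{\wI}{\I_\circ}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathbf U}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\TT}{\mathbf T}
\newcommand{\br}{\mathbf r}
\newcommand{\bw}{w_\bullet}
\newcommand{\Tb}{T_\bullet}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
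\newcommand{\cG}{\mathcal G}
\newcommand{\tk}{\widetilde k}
\newcommand{\vs}{\varsigma}
\newcommand{\vt}{\vartheta}
\newcommand{\Up}{\Upsilon}
\newcommand{\si}{\sigma^\imath}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ra}{\triangleleft}

\begin{document}
\title[Relative braid group action on $\imath$quantum groups]{A short construction of the relative braid group action on $\imath$quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Zhang proved that a Lusztig symmetry, followed by conjugation with a rank one quasi $K$-matrix, restricts to an automorphism of a universal $\imath$quantum group of finite type, and that these automorphisms satisfy the relative braid relations. We give a short proof which treats all Satake diagrams at once. Their computations in rank two are replaced by one automorphism of the Drinfeld double and an induction based on the coideal property. The braid relations and the factorization of quasi $K$-matrices then come from a single uniqueness lemma. The proof is also valid in Kac--Moody type.
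\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A Satake diagram $(\I=\bI\cup\wI,\tau)$ determines coideal subalgebras of a quantum group $\U$, known as $\imath$quantum groups \cite{Let99,Ko14}. They have a universal version $\tUi$ inside the Drinfeld double $\tU$ \cite{LW22,WZ23}. Kolb and Pellegrini \cite{KP11} conjectured that the braid group of the relative Weyl group $W^\circ$ acts on an $\imath$quantum group. After a number of special cases \cite{MR08,KP11,Dob20,LW21}, this was proved in all finite types by Wang and Zhang \cite{WZ23}.

Their symmetry attached to $i\in\wI$ is
\[
x\longmapsto \Up_i\,T_{\br_i}^{-1}(x)\,\Up_i^{-1},
\]
where $\br_i$ is a simple reflection of $W^\circ$ and $\Up_i$ is a rank one quasi $K$-matrix. The difficulty is to show that this infinite sum lies in $\tUi$. In \cite{WZ23} this is checked along the list of rank two Satake diagrams, once for the operator and once for its inverse. The braid relations are then deduced from the factorization of quasi $K$-matrices. That factorization was reduced to rank two by Dobson and Kolb \cite{DK19}, and it is proved in \cite{WZ23} according to the order of $\br_i\br_j$.

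Zhang \cite{Z23} later avoided the rank two list, and reached Kac--Moody type, when $i$ is not joined to a black node. He uses a separate system of recursions for each of the three rank one diagrams which then occur.

\subsection{Goal}
We give one proof for all diagrams. It assumes standard facts on Lusztig's symmetries and on $W^\circ$, and the existence and uniqueness of the quasi $K$-matrix. These are stated in Section~\ref{sec:pre}. It uses no result of \cite{WZ23} or \cite{Z23}, no classification, no reduction to rank two, and no basis or presentation of $\tUi$.

\subsection{The basic idea}
Each generator of $\tUi$ attached to a white node is a sum $B_j=F_j+G_j$ of two weight vectors. Put $J=\bI\cup\{i,\tau i\}$, and let $\tUi_J$ be the corresponding part of $\tUi$. There are three ingredients.
\begin{enumerate}
\item For $j\notin J$, the coideal property gives $T_{\br_i}(F_j)=\sum_s a_sF_jb_s$ with $a_s,b_s\in\tUi_J$. We need not know these coefficients.
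\item There is an automorphism $\vt$ of $\tU$ which sends $F_j$ to $G_j$ and commutes with $T_{\br_i}$. On the image of $\tUi_J$ under Lusztig's anti-involution $\sigma$, it agrees with conjugation by $\Up_i$. It therefore turns the expansion in (1) into an expansion for $G_j$. Adding the two gives the image of $B_j$.
\item A series $1+(\text{higher terms})$ of the same shape as $\Up_i$ cannot normalize $\tUi$ unless it equals $1$. Hence the series which corrects a given Lusztig symmetry is unique.
\end{enumerate}

\subsection{Main results}
The rescaling of Lusztig's symmetries used in \cite{WZ23} is absorbed here into the generators $B_j$; see Remark~\ref{rem:dict}. The Cartan matrix is symmetrizable, and $i$ denotes a white node such that $\bI\cup\{i,\tau i\}$ has finite type. In finite type this is no restriction.

\begin{introthm}[Theorem~\ref{thm:main}]\label{thm:A}
There is a unique automorphism $\TT'_i$ of $\tUi$ such that
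\[
\TT'_i(x)\,\Up_i=\Up_i\,T_{\br_i}^{-1}(x)\qquad(x\in\tUi).
\]
Its inverse is $\TT''_i=\si\TT'_i\si$, where $\si$ is the anti-involution of $\tUi$ fixing all $B_j$. The images of the generators are given by formulas which do not depend on the type.
\end{introthm}

\begin{introthm}[Theorem~\ref{thm:braid}]\label{thm:B}
The $\TT'_i$ satisfy the braid relations of $W^\circ$. Together with the $T_k^{-1}$ $(k\in\bI)$ they define an action of $\Br(W_\bullet)\rtimes\Br(W^\circ)$ on $\tUi$. Partial quasi $K$-matrices do not depend on reduced expressions, and in finite type the longest one is the quasi $K$-matrix.
\end{introthm}

In finite type, Theorem~\ref{thm:A} gives \cite[Theorems B, C]{WZ23}, and Theorem~\ref{thm:braid} gives \cite[Theorems D--G]{WZ23}; see also Remark~\ref{rem:bar}. In Kac--Moody type we obtain \cite[Conjecture 5.13]{WZ23}. The rank two formulas in \cite[Table 3]{WZ23} play no role in our proof. We derive them from the general formula in Appendix~\ref{app}, where two constants are corrected.

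\subsection{Relation to earlier work}
The definition of the symmetries is due to Wang and Zhang. So are the plan of treating $F_j$ and $G_j$ by one noncommutative polynomial, and the use of the quantum involution $\cD$ to pass between them \cite[Proposition 5.11, Appendix A]{WZ23}. There the polynomial is found, and the Cartan factors produced by $\cD$ are cancelled, in each type separately.

Our $\vt$ is a twist of $\cD$ which produces no such factors. The twist is modelled on the diagonal factor of the universal $K$-matrix of Balagovi\'c and Kolb \cite{BK19}, and $\vt\sigma$ is a relative of the anti-involution $\wp$ in \cite[\S4]{BW18b}. A different construction of anti-automorphisms of $\imath$quantum groups, by star products, is given by Kolb and Yakimov \cite{KY26}. Ingredient (1) is in the spirit of Letzter's quantum Iwasawa decomposition \cite{Let02}. Ingredient (3) grew out of the weight argument in \cite[\S7.1]{WZ23}, which uses a monomial basis of $\tUi$.

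\subsection{Organization}
Section~\ref{sec:pre} collects the known results that we use. Section~\ref{sec:theta} introduces $\vt$. Theorem~\ref{thm:A} is proved in Section~\ref{sec:sym}, and Theorem~\ref{thm:B} in Section~\ref{sec:braid}.

\section{Preliminaries on quantum symmetric pairs}\label{sec:pre}

In this section we fix conventions and state the results taken from the literature.

\subsection{The Drinfeld double}
Let $(c_{ij})_{i,j\in\I}$ be a symmetrizable generalized Cartan matrix with Weyl group $W$. Write $(\alpha_i,\alpha_j)=\epsilon_ic_{ij}$ and $q_i=q^{\epsilon_i}$. The ground field is the algebraic closure of $\Q(q)$, in which we fix compatible powers $q^a$ $(a\in\Q)$.

The algebra $\tU$ is generated by $E_i,F_i$ and commuting elements $K_\mu,K'_\mu$, which are multiplicative in $\mu\in\Q\I$. We write $K_i=K_{\alpha_i}$ and $K'_i=K'_{\alpha_i}$. There are two gradings, by \emph{weight} and by \emph{degree}:
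\[
\begin{array}{c|ccc}
 &E_i&F_i&K_\mu,\ K'_\mu\\ \hline
\text{weight}&\alpha_i&-\alpha_i&0\\
\text{degree}&0&\alpha_i&\mu
\end{array}
\]
The relations are the quantum Serre relations and, for $x$ of weight $\lambda$,
\[
K_\mu xK_{-\mu}=q^{(\mu,\lambda)}x=K'_{-\mu}xK'_\mu,\qquad
[E_i,F_j]=\delta_{ij}\frac{K_i-K'_i}{q_i-q_i^{-1}}.
\]
The elements $C_\mu=K_\mu K'_\mu$ are central. Rational $\mu$ are needed only to write down $\vt$. The usual Drinfeld double is the subalgebra with $\mu\in\Z\I$, and our theorems concern this subalgebra.

For $J\subset\I$, let $\tU_J$ be generated by $E_k,F_k,K_k^{\pm1},K_k'^{\pm1}$ $(k\in J)$. Let $\U_J^+$ and $\U_J^-$ be generated by these $E_k$ and $F_k$, respectively, and let $\tU^0$ be the Cartan part of $\tU$. The anti-involution $\sigma$ fixes $E_i,F_i$ and exchanges $K_\mu$ with $K'_\mu$. The Hopf structure is given by
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=1\otimes F_i+F_i\otimes K'_i,
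\]
with $K_\mu,K'_\mu$ grouplike. We use the adjoint actions
\[
\ad(u)x=\sum u_{(1)}xS(u_{(2)}),\qquad x\ra u=\sum S(u_{(1)})xu_{(2)}.
\]

Setting all $C_\mu=1$ gives a map $\pi$ onto the quantum group $\U$. By the triangular decomposition, \emph{$\pi$ is injective on the elements of each fixed degree}. Identities which are homogeneous in degree may therefore be quoted from $\U$.

Infinite sums are taken in the algebra of formal sums of weight vectors whose weights lie in finitely many sets $\lambda+\N\I$. Maps are applied to such sums term by term.

\subsection{Lusztig's symmetries}
Let $T_i$ be the lift to $\tU$ of $T''_{i,+1}$; see \cite[37.1.3]{Lus93} and \cite{LW22b}. It acts as $s_i$ on weights, on degrees, and on the indices of $K_\mu,K'_\mu$. For $j\ne i$ and $r=-c_{ij}$,
\begin{align*}
T_i(E_i)&=-F_iK_i'^{-1},& T_i(E_j)&=\textstyle\sum_{s=0}^r(-1)^sq_i^{-s}E_i^{(r-s)}E_jE_i^{(s)},\\
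T_i(F_i)&=-K_i^{-1}E_i,& T_i(F_j)&=\textstyle\sum_{s=0}^r(-1)^sq_i^{s}F_i^{(s)}F_jF_i^{(r-s)}.
\end{align*}
The $T_i$ satisfy the braid relations, so $T_w$ is defined for $w\in W$. We put $T'_w=\sigma T_w\sigma=(T_{w^{-1}})^{-1}$.

If $J\subset\I$ has finite type, then $w_J$ denotes the longest element of the parabolic subgroup $W_J$, and $\tau_J$ is the diagram involution of $J$ induced by $-w_J$. Diagram involutions act on $\tU$ or $\tU_J$ by permuting the generators. Let $\Omega$ be the automorphism of $\tU$ given by
\[
\Omega(E_i)=-F_iK_i'^{-1},\quad \Omega(F_i)=-K_i^{-1}E_i,\quad \Omega(K_\mu)=K_{-\mu},\quad \Omega(K'_\mu)=K'_{-\mu}.
\]
We use the following facts.
\begin{itemize}
\item[(T1)] If $w\alpha_k>0$, then $T'_w(E_k)\in\U^+$. If $w\alpha_k=\alpha_l$, then $T_w$ and $T'_w$ send $E_k,F_k$ to $E_l,F_l$ \cite[Chapters 39--40]{Lus93}.
\item[(T2)] The automorphism $\Omega$ commutes with every $T_i$ \cite[\S7.1]{BK19}. If $J$ has finite type, then $T_{w_J}=\Omega\tau_J$ on $\tU_J$ \cite[Lemma 3.4]{Ko14}.
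\item[(T3)] If $J$ has finite type and $j\notin J$, then $T_{w_J}(E_j)\in\ad(\U_J^+)E_j$ \cite[Lemma 3.5]{Ko14}. Likewise $T_{w_J}(F_j)\in F_j\ra\U_J^-$.
\end{itemize}
The second half of (T3) follows from the first by the anti-involution $E_i\leftrightarrow F_i$, $K_\mu\leftrightarrow K'_\mu$, $q\mapsto q^{-1}$, which commutes with the $T_i$.

\subsection{Satake diagrams and relative Weyl groups}
Fix a Satake diagram $(\I=\bI\cup\wI,\tau)$ in the sense of \cite[Definition 2.3]{Ko14}, with $\epsilon_{\tau i}=\epsilon_i$. In particular $\bI$ has finite type and $\tau|_{\bI}=\tau_{\bI}$. Nodes in $\bI$ are black and nodes in $\wI$ are white. We abbreviate $W_{\bI}$, $w_{\bI}$, $T_{w_{\bI}}$, $\tU_{\bI}$ to $W_\bullet$, $\bw$, $\Tb$, $\tU_\bullet$.

The involutive isometry $\theta=-\bw\tau$ fixes the black simple roots, and $\theta\alpha_j\in-\alpha_{\tau j}+\Z\bI$ for white $j$. We write
\[
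\lambda^\pm=\tfrac12(\lambda\pm\theta\lambda)\qquad(\lambda\in\Q\I).
\]
The two eigenspaces of $\theta$ are orthogonal.

Call $J\subset\I$ a \emph{subdiagram} if $\bI\subset J=\tau J$. For a subdiagram of finite type put $\br_J=w_J\bw$. If $J=\bI\cup\{i,\tau i\}$ with $i$ white, we write the subscript $i$ in place of $J$. The following facts are standard; see \cite[Theorem 5.9]{Lus76}, \cite[Chapter 25]{Lus03} and \cite[\S2.2]{DK19}.
\begin{itemize}
\item[(W1)] The involution $\tau_J$ preserves $\bI$. Thus $\br_J$ is an involution which commutes with $\bw$ and $\tau$ and permutes the black simple roots, and $T_{w_J}=T_{\br_J}\Tb=\Tb T_{\br_J}$.
\item[(W2)] The distinct $\br_i$ are the Coxeter generators of a subgroup $W^\circ\subset W$, and $\br_J\in W^\circ$. Lengths in $W$ add up along any reduced expression $\br_{i_1}\cdots\br_{i_m}$ in $W^\circ$.
\end{itemize}

\subsection{Universal $\imath$quantum groups}
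For white $j$ put
\begin{gather*}
\vs_j=-q^{-(\alpha_j^-,\alpha_j^-)},\qquad G_j=\vs_j\Tb(E_{\tau j})K'_j,\\
B_j=F_j+G_j,\qquad \cK_j=\vs_jK_jK'_{-\theta\alpha_j}.
\end{gather*}
For black $k$ put $B_k=F_k$. Every $B_j$ has degree $\alpha_j$.

Let $\cC$ be the algebra generated by $\tU_\bullet$ and the elements $\tk_\mu=K_\mu K'_{\tau\mu}$ $(\mu\in\Z\I)$. It is also generated by $\tU_\bullet$ and the $K_\mu K'_{-\theta\mu}$, and $\sigma(\cC)=\cC$. For a subdiagram $J$, let $\tUi_J$ be generated by $\cC$ and the $B_k$ $(k\in J)$. The \emph{universal $\imath$quantum group} is $\tUi=\tUi_\I$.

\begin{theorem}[{\cite[Theorem 7.4]{AV22}; \cite[Proposition 3.3, Theorem 3.7]{Ko22}}]\label{thm:qK}
For each subdiagram $J$ there is a unique series $\Up_J=\sum_{\mu\in\N J}\Up_J^\mu$, with $\Up_J^\mu\in\U^+_J$ of weight $\mu$ and $\Up_J^0=1$, such that
\begin{equation}\label{eq:qK}
B_k\Up_J=\Up_J\,\sigma(B_k)\qquad(k\in J).
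\end{equation}
It commutes with $\cC$, and $\Up_J^\mu=0$ unless $\theta\mu=-\mu$.
\end{theorem}

This is the \emph{quasi $K$-matrix}, which goes back to \cite{BW18a,BK19}. We write $\Up=\Up_\I$.

Let us match \eqref{eq:qK} with the sources. They work in $\U$, which suffices because \eqref{eq:qK} is homogeneous in degree. The scalars $\vs_k$ can be changed to $1$ by rescaling $E_k,F_k$. For white $k$, the sources have
\[
F_k+\vs_k(-1)^{\alpha_k(2\rho_\bullet^\vee)}q^{(\alpha_k,2\rho_\bullet-\theta\alpha_k)}\,\overline{\Tb(E_{\tau k})}\,K_k
\]
in place of $\sigma(B_k)=F_k+\vs_kK_k\Tb^{-1}(E_{\tau k})$. Here $2\rho_\bullet$ and $2\rho_\bullet^\vee$ are the sums of the positive roots and coroots of $\bI$. The two expressions agree by \cite[Lemma 4.17]{BW18b}, which is a consequence of \cite[37.2.4]{Lus93}. The form \eqref{eq:qK} was introduced in \cite{WZ23}.

For $J$ of finite type we have
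\begin{equation}\label{eq:inv}
\sigma(\Up_J)=\Up_J,\qquad T_k(\Up_J)=\Up_J\quad(k\in\bI).
\end{equation}
The first identity follows by applying $\sigma$ to \eqref{eq:qK} and using uniqueness. For the second (cf.\ \cite[Proposition 4.13]{BW18b}), note that $\Up_J^\mu$ commutes with $E_k,F_k,K_k$. Hence it commutes with Lusztig's operator $T_k$ on every finite-dimensional module of type $\mathbf 1$ over the quantum group of $J$. These modules separate elements.

\begin{remark}\label{rem:dict}
Let $\Psi$ fix all $F_i$ and $\tU_\bullet$, and multiply $E_j,K_j,K'_j$ by $\vs_j^{1/2}=\vs_{\tau j}^{1/2}$ for white $j$. This is the automorphism $\widetilde\Psi_{\boldsymbol\varsigma_\diamond}$ of \cite{WZ23}. It carries the elements $B_j$, $\cK_j$, $\tk_{\mu,\diamond}$, $\widetilde\Up_i$ of that paper to our $B_j$, $\cK_j$, $\tk_\mu$, $\Up_i$. The rescaled symmetries used there are $\Psi^{-1}T_w\Psi$. So our statements become theirs on applying $\Psi^{-1}$. Our $\TT'_i$ and $\TT''_i$ correspond to their $\widetilde\TT'_{i,-1}$ and $\widetilde\TT''_{i,+1}$.
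\end{remark}

\section{An automorphism $\vt$ of $\tU$}\label{sec:theta}

In this section we construct an automorphism which exchanges the two summands of $B_j$, up to $\sigma$. We then use it to describe the action of $T_{\br_J}$ on $\tUi_J$.

\subsection{Definition of $\vt$}
Put $\cD=\Tb\tau\Omega$. The three factors commute with each other. The automorphism $\cD$ acts as $\theta$ on weights, on degrees, and on the indices of $K_\mu,K'_\mu$. For $x$ of weight $\lambda$ and degree $\nu$, define
\begin{equation}\label{eq:theta}
\vt(x)=K_{\lambda^+}\,\cD(x)\,K'_{-\lambda^+}\,C_{\nu^-},
\end{equation}
and extend linearly.

\begin{proposition}\label{prop:theta}
The map $\vt$ is an automorphism of $\tU$. It preserves degrees and acts as $\theta$ on weights. Moreover:
\begin{enumerate}
\item $\vt$ commutes with $T_k$ for black $k$, and with $T_{\br_J}$ for every subdiagram $J$ of finite type;
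\item $\vt$ is the identity on $\cC$;
\item $\vt(F_j)=G_j$ and $\vt(\sigma G_j)=F_j$ for white $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map \eqref{eq:theta} is a bijection from the space of weight $\lambda$ and degree $\nu$ to the space of weight $\theta\lambda$ and degree $\theta\nu+2\nu^-=\nu$. If $x,y$ have weights $\lambda,\mu$, then
\[
\cD(x)K_{\mu^+}=q^{-(\lambda^+,\mu^+)}K_{\mu^+}\cD(x),\qquad
K'_{-\lambda^+}\cD(y)=q^{(\lambda^+,\mu^+)}\cD(y)K'_{-\lambda^+}.
\]
The two scalars cancel, so $\vt(x)\vt(y)=\vt(xy)$.

(1) These symmetries commute with $\cD$, by (T2), (W1) and the relation $\Tb T_k=T_{\tau k}\Tb$. The elements $s_k$ and $\br_J$ commute with $\theta$. So the claim is clear from \eqref{eq:theta}.

(2) On $\tU_\bullet$ we have $\lambda^+=\lambda$ and $\nu^-=0$. Also $\cD=\Omega^2$ there, by (T2). Since $\Omega^2(E_k)=K_k^{-1}E_kK'_k$ and $\Omega^2(F_k)=K_kF_kK_k'^{-1}$, the map $\vt$ fixes $\tU_\bullet$ pointwise. Finally,
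\[
\vt(K_\mu K'_{-\theta\mu})=K_{\theta\mu}K'_{-\mu}C_{2\mu^-}=K_\mu K'_{-\theta\mu}.
\]

(3) Put $\alpha=\alpha_j$. Both $F_j$ and $\sigma G_j=\vs_jK_j\Tb^{-1}(E_{\tau j})$ have degree $\alpha$, and for both of them $\lambda^+=-\alpha^+$. We have
\[
\cD(F_j)=-K_{\theta\alpha}\Tb(E_{\tau j}),\qquad \cD(\sigma G_j)=-\vs_jK_{\theta\alpha}F_jK'_{-\alpha}.
\]
Substituting in \eqref{eq:theta} gives
\begin{align*}
\vt(F_j)&=-K_{-\alpha^-}\Tb(E_{\tau j})K_{\alpha^-}K'_j=-q^{-(\alpha^-,\alpha^-)}\Tb(E_{\tau j})K'_j=G_j,\\
\vt(\sigma G_j)&=-\vs_jK_{-\alpha^-}F_jK_{\alpha^-}=-\vs_jq^{(\alpha^-,\alpha^-)}F_j=F_j.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{cor:sigma}
Let $J$ be a subdiagram.
\begin{enumerate}
\item The map $\vt\sigma$ restricts to an anti-involution $\si$ of $\tUi$. It fixes every $B_j$, equals $\sigma$ on $\cC$, and satisfies
\begin{equation}\label{eq:conj}
\Up_J\,\sigma(x)\,\Up_J^{-1}=\vt\sigma(x)=\si(x)\qquad(x\in\tUi_J).
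\end{equation}
\item For black $k$, the symmetries $T_k^{\pm1}$ preserve $\tUi_J$ and $\sigma(\tUi_J)$. For white $j$, the element $T_k^{\pm1}(B_j)$ is obtained from the formula for $T_k^{\pm1}(F_j)$ by replacing $F_j$ with $B_j$.
\end{enumerate}
\end{corollary}

\begin{proof}
The values of $\vt\sigma$ on the generators are given by Proposition~\ref{prop:theta}. They show that it restricts to an anti-involution. Identity \eqref{eq:conj} holds on generators by Theorem~\ref{thm:qK}.

For (2), write $T_k^{\pm1}(F_j)=\sum_sa_sF_jb_s$ with $a_s,b_s\in\tU_\bullet$. Applying $\vt$ gives $T_k^{\pm1}(G_j)=\sum_sa_sG_jb_s$, and we add the two identities. It remains to note that $T_k(\cC)=\cC$ and $\sigma T_k\sigma=T_k^{-1}$.
\end{proof}

\subsection{Action of $T_{\br_J}$ on $\tUi_J$}
Let $J$ be a subdiagram of finite type. Put $\br=\br_J$ and $\kappa=\tau\tau_J$.

\begin{lemma}\label{lem:inside}
We have $T_\br^{-1}(\tUi_J)\subset\sigma(\tUi_J)$ and $T_\br^{-1}(\cC)=\cC$. More precisely, $T_\br^{-1}=\kappa$ on $\tU_\bullet$, $T_\br^{-1}(\tk_\mu)=\tk_{\br\mu}$, and
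\begin{equation}\label{eq:inside}
T_\br^{-1}(B_k)=-q^{(\alpha_k,\theta\alpha_k)}\,\Tb^2(\sigma B_{\kappa k})\,\cK_{\kappa k}^{-1}\qquad(k\in J\cap\wI).
\end{equation}
Moreover, for white $j\notin J$, the series $\Up_J$ commutes with $F_j$ and with $T_\br^{-1}(G_j)$.
\end{lemma}

\begin{proof}
The operators $\Tb,\Omega,\tau,\tau_J$ commute with each other on $\tU_J$. So (T2) and (W1) give
\begin{equation}\label{eq:TD}
T_\br^{-1}=\Tb\tau_J\Omega^{-1}=\Tb^2\,\kappa\,\cD^{-1}\qquad\text{on }\tU_J.
\end{equation}
On $\tU_\bullet$ this equals $\kappa$, since $\cD=\Omega^2=\Tb^2$ there. The formula for $\tk_\mu$ holds because $\br$ commutes with $\tau$.

Put $\alpha=\alpha_k$. By Proposition~\ref{prop:theta}(3) and \eqref{eq:theta},
\[
B_k=\vt(\sigma B_k)=K_{-\alpha^+}\cD(\sigma B_k)K'_{\alpha^+}C_{\alpha^-}.
\]
Applying $\cD^{-1}$, we get
\[
\cD^{-1}(B_k)=q^{(\alpha^+,\alpha^+)}\sigma(B_k)K_{-\alpha}K'_{\theta\alpha}=-q^{(\alpha,\theta\alpha)}\sigma(B_k)\cK_k^{-1}.
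\]
Now \eqref{eq:TD} gives \eqref{eq:inside}. The right side of \eqref{eq:inside} lies in $\sigma(\tUi_J)$ by Corollary~\ref{cor:sigma}(2).

For $j\notin J$, the element $F_j$ commutes with $\U_J^+$, hence with $\Up_J$. By \eqref{eq:TD} and \eqref{eq:inv} we have $T_\br(\Up_J^\mu)=\cD(e)$, where $e=\kappa(\Up_J^\mu)\in\U_J^+$. The element $e$ has degree $0$, and $\theta$ negates its weight. So $\cD(e)=\vt(e)$, and this commutes with $\vt(F_j)=G_j$. Applying $T_\br^{-1}$ finishes the proof.
\end{proof}

\section{The symmetries $\TT'_J$ and $\TT''_J$ on $\tUi$}\label{sec:sym}

In this section we prove Theorem~\ref{thm:A}. The argument does not use that $J$ has rank one. So we let $J$ be any subdiagram of finite type, with $\br$ and $\kappa$ as above.

\subsection{Formulation}

\begin{theorem}\label{thm:main}
There is a unique automorphism $\TT'_J$ of $\tUi$ such that
\begin{equation}\label{eq:main}
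\TT'_J(x)\,\Up_J=\Up_J\,T_\br^{-1}(x)\qquad(x\in\tUi).
\end{equation}
Its inverse is $\TT''_J:=\si\TT'_J\si$, which satisfies $\TT''_J(x)\,T_\br(\Up_J^{-1})=T_\br(\Up_J^{-1})\,T_\br(x)$. The generators are mapped as follows.
\begin{enumerate}
\item $\TT'_J=\kappa$ on $\tU_\bullet$, and $\TT'_J(\tk_\mu)=\tk_{\br\mu}$.
\item For white $k\in J$, we have $\TT'_J(B_k)=-q^{(\alpha_k,\theta\alpha_k)}\,\Tb^2(B_{\kappa k})\,\cK_{\kappa k}^{-1}$.
\item For $j\notin J$, there are $a_s,b_s\in\tUi_J$ with $T_\br(F_j)=\sum_sa_sF_jb_s$. For any such expansion,
\[
\TT''_J(B_j)=\sum_sa_sB_jb_s,\qquad \TT'_J(B_j)=\sum_s\si(b_s)\,B_j\,\si(a_s).
\]
\end{enumerate}
\end{theorem}

\subsection{The bimodule generated by $F_j$}
Fix $j\notin J$. Let $N_j$ be the span of the elements $aF_jb$ with $a,b\in\tUi_J$.

\begin{lemma}\label{lem:cyclic}
We have $T_\br(F_j)\in N_j$.
\end{lemma}

\begin{proof}
We first recall the coideal property (cf.\ \cite[Proposition 5.2]{Ko14}) in the form
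\begin{equation}\label{eq:coideal}
\Delta(B_k)\in1\otimes F_k+\tUi_J\otimes\U_J^+\tU^0\qquad(k\in J).
\end{equation}
This is clear for black $k$. For white $k$, consider the condition
\[
\Delta(x)\in x\otimes1+\tU_\bullet K_{\tau k}\otimes\U_J^+.
\]
It holds for $x=E_{\tau k}$. On weight vectors it is preserved by $\ad(E_l)$ for black $l$. By (T3) it therefore holds for $x=\Tb(E_{\tau k})$. Hence $\Delta(B_k)-1\otimes F_k-B_k\otimes K'_k$ lies in $\tU_\bullet\tk_{\alpha_{\tau k}}\otimes\U_J^+K'_k$, which proves \eqref{eq:coideal}.

Let $V_n$ be the span of the elements $F_j\ra(F_{k_1}\cdots F_{k_m})$ with $m\le n$ and all $k_t\in J$. Since $F_j\ra E_k=0$ for $k\in J$, the space $V_n$ is stable under $\ra\,\U_J^+\tU^0$. Write $\Delta(B_k)=1\otimes F_k+\sum a\otimes e$ as in \eqref{eq:coideal}. The identity $vu=\sum u_{(1)}(v\ra u_{(2)})$, valid in any Hopf algebra, gives
\begin{equation}\label{eq:rec}
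v\ra F_k=vB_k-\sum a\,(v\ra e).
\end{equation}
Thus $V_n\subset N_j$ implies $V_{n+1}\subset N_j$. So all $V_n$ lie in $N_j$, and $T_{w_J}(F_j)\in N_j$ by (T3).

Finally, $T_\br=\Tb^{-1}T_{w_J}$, and $\Tb^{-1}$ preserves $N_j$ by Corollary~\ref{cor:sigma}(2).
\end{proof}

\begin{lemma}\label{lem:subst}
For $u=\sum_sa_sF_jb_s\in N_j$, put $\beta(u)=\sum_sa_sB_jb_s$. Then
\begin{equation}\label{eq:subst}
\si(\beta(u))=\Up_J\,\sigma(u)\,\Up_J^{-1}+\vt\sigma(u).
\end{equation}
In particular, $\beta(u)$ depends only on $u$.
\end{lemma}

\begin{proof}
We have $\sigma(u)=\sum_s\sigma(b_s)F_j\sigma(a_s)$. Recall that $\Up_J$ commutes with $F_j$ and that $\vt(F_j)=G_j$. By \eqref{eq:conj}, the two terms on the right of \eqref{eq:subst} are
\[
\sum_s\si(b_s)F_j\si(a_s)\qquad\text{and}\qquad\sum_s\si(b_s)G_j\si(a_s).
\]
Their sum is $\si(\beta(u))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
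Uniqueness is clear. Define $\TT'(x)=\Up_JT_\br^{-1}(x)\Up_J^{-1}$. This is an algebra homomorphism from $\tUi$ to the algebra of formal sums.

\smallskip
\emph{Step 1: the image lies in $\tUi$.}
For $x\in\tUi_J$, Lemma~\ref{lem:inside} and \eqref{eq:conj} give
\begin{equation}\label{eq:step1}
\TT'(x)=\vt T_\br^{-1}(x)=\si\big(\sigma T_\br^{-1}(x)\big)\in\tUi_J.
\end{equation}
Formulas (1) and (2) follow from Lemma~\ref{lem:inside} and Proposition~\ref{prop:theta}.

For $j\notin J$ put $u=T_\br(F_j)$, which lies in $N_j$ by Lemma~\ref{lem:cyclic}. Then $\sigma(u)=T_\br^{-1}(F_j)$. Since $\vt$ commutes with $T_\br$, we get $\vt\sigma(u)=T_\br^{-1}(G_j)$. This element commutes with $\Up_J$ by Lemma~\ref{lem:inside}. Hence, by \eqref{eq:subst},
\begin{equation}\label{eq:step2}
\TT'(B_j)=\Up_J\,\sigma(u)\,\Up_J^{-1}+\vt\sigma(u)=\si(\beta(u))\in\tUi.
\end{equation}
So $\TT'$ is an endomorphism of $\tUi$.

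\smallskip
\emph{Step 2: $\si\TT'$ is an involution.}
On $\tUi_J$ it equals $\sigma T_\br^{-1}$ by \eqref{eq:step1}, and $(\sigma T_\br^{-1})^2=1$. By \eqref{eq:step2} it sends $B_j$ to $\beta(u)$. So it remains to prove that $\TT'(\beta(u))=B_j$.

By \eqref{eq:step1} and \eqref{eq:step2}, the element $\TT'(\beta(u))$ lies in the $\tUi_J$-bimodule generated by $B_j$. It therefore equals $\beta(u')$ for some $u'\in N_j$. Grade $\tU$ by the sum of the coefficients of the $\alpha_l$, $l\notin J$, in the weight. Then $\tUi_J$ and $\Up_J$ have grade $0$, and $T_\br$ preserves the grading. The elements $F_j$ and $G_j$ have grades $-1$ and $1$. Comparing the components of grade $-1$ gives
\[
u'=\Up_JT_\br^{-1}(u)\Up_J^{-1}=\Up_JF_j\Up_J^{-1}=F_j.
\]
So $\beta(u')=B_j$, as required.

\smallskip
It follows that $\TT'$ is an automorphism with inverse $\si\TT'\si$, and (3) is a restatement of \eqref{eq:step2}. To get the intertwining relation for $\TT''_J$, replace $x$ by $\TT''_J(x)$ in \eqref{eq:main}. This gives $T_\br^{-1}(\TT''_J(x))\Up_J^{-1}=\Up_J^{-1}x$, to which we apply $T_\br$. \qed

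\begin{remark}\label{rem:rule}
The recursion \eqref{eq:rec} computes an expansion as in (3). An equivalent form of (3) is the following rule. Write $T_\br^{-1}(F_j)$ as an expression linear in $F_j$, with coefficients built from $\cC$ and the $\sigma(B_k)$, $k\in J$. Then replace $F_j$ by $B_j$ and each $\sigma(B_k)$ by $B_k$. The result is $\TT'_J(B_j)$.

The proof of Lemma~\ref{lem:cyclic} uses from $\cC$ only $\tU_\bullet$ and the $\cK_k$ with $k\in J$. Applying $\vt$ to the resulting expression gives the corresponding one for $T_\br^{-1}(G_j)$. This is the statement of \cite[Conjecture 5.13]{WZ23}.
\end{remark}

\section{Factorization and relative braid relations}\label{sec:braid}

In this section we show that the series which corrects a Lusztig symmetry is unique, and we deduce Theorem~\ref{thm:B}.

\subsection{A uniqueness lemma}
Let $h(\lambda)$ be the sum of the coefficients of the white simple roots in $\lambda$. Then $h(\theta\lambda)=-h(\lambda)$. Let $\cG$ be the group of all series
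\[
Z=1+\sum_{h(\mu)>0}Z^\mu,\qquad Z^\mu\in\U^+\text{ of weight }\mu,
\]
which commute with $\cC$. A nonzero $\mu\in\N\I$ with $\theta\mu=-\mu$ has $h(\mu)>0$. Hence every $\Up_J$ lies in $\cG$.

\begin{lemma}\label{lem:rigid}
Let $Z\in\cG$. If $j$ is white and $ZB_jZ^{-1}\in\tUi$, then $ZB_jZ^{-1}=B_j$. If this holds for all white $j$, then $Z=1$.
\end{lemma}

\begin{proof}
The element $x=ZB_jZ^{-1}-B_j$ of $\tUi$ has degree $\alpha_j$, and all its weights satisfy $h\ge0$. Every homogeneous component of an element of $\tUi$ satisfies
\[
h(\text{weight})\equiv h(\text{degree})\pmod 2,
\]
because this holds for the generators. So all weights of $x$ satisfy $h\ge1$.

By \eqref{eq:conj} for $J=\I$, we have $\vt^{-1}(x)=\Up^{-1}x\Up$. All weights on the left satisfy $h\le-1$, and all weights on the right satisfy $h\ge1$. Hence $x=0$.

If $Z$ commutes with all $B_j$, then $Z\Up$ satisfies \eqref{eq:qK}. So $Z\Up=\Up$ by uniqueness.
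\end{proof}

\subsection{Braid relations}
Let $\underline w=\br_{i_1}\cdots\br_{i_m}$ be a reduced expression of $w\in W^\circ$, and put $w_t=\br_{i_1}\cdots\br_{i_t}$. The \emph{partial quasi $K$-matrix} of Dobson and Kolb \cite{DK19} is
\[
\Up_{\underline w}=T_{w_{m-1}}(\Up_{i_m})\cdots T_{w_1}(\Up_{i_2})\,\Up_{i_1}.
\]

\begin{theorem}\label{thm:braid}\leavevmode
\begin{enumerate}
\item The series $\Up_{\underline w}$ and the automorphism $\TT'_w=\TT'_{i_1}\cdots\TT'_{i_m}$ depend only on $w$. In particular, the $\TT'_i$ satisfy the braid relations of $W^\circ$, and so do the $\TT''_i$.
\item If $w=\br_J$ for a subdiagram $J$ of finite type, then $\Up_{\underline w}=\Up_J$. In particular, in finite type $\Up=\Up_{\underline w}$ for the longest element $w$ of $W^\circ$.
\item If $w\alpha_j=\alpha_l$ with $j,l$ white, then $\TT'_w(B_j)=B_l$. The same holds for $\TT''_w=\TT''_{i_1}\cdots\TT''_{i_m}$.
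\item The $T_k^{-1}$ $(k\in\bI)$ and the $\TT'_i$ define an action of $\Br(W_\bullet)\rtimes\Br(W^\circ)$ on $\tUi$. So do the $T_k$ and the $\TT''_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:inv}, the series $Z_{\underline w}:=\sigma(\Up_{\underline w})$ equals
\[
\Up_{i_1}\,T'_{w_1}(\Up_{i_2})\cdots T'_{w_{m-1}}(\Up_{i_m}).
\]
We claim that each factor lies in $\cG$. Let $J=\bI\cup\{i_t,\tau i_t\}$. Since $w_t$ permutes the black simple roots, (W2) gives
\[
\ell(w_{t-1}w_J)=\ell(w_t)+\ell(\bw)=\ell(w_{t-1})+\ell(w_J).
\]
So $w_{t-1}\alpha_k>0$ for all $k\in J$, and $T'_{w_{t-1}}(\U_J^+)\subset\U^+$ by (T1). The weights of $T'_{w_{t-1}}(\Up_{i_t})$ are negated by $\theta$. This series commutes with $T'_{w_{t-1}}(\cC)=\cC$. The claim follows.

Applying \eqref{eq:main} repeatedly, we obtain
\begin{equation}\label{eq:iter}
\TT'_{i_1}\cdots\TT'_{i_m}(x)=Z_{\underline w}\,T'_w(x)\,Z_{\underline w}^{-1}\qquad(x\in\tUi).
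\end{equation}
Thus $Z_{\underline w}$ conjugates $T'_w(\tUi)$ onto $\tUi$. At most one element of $\cG$ has this property. Indeed, if $Z$ and $Z'$ both have it, then $Z'Z^{-1}$ normalizes $\tUi$, and so $Z'=Z$ by Lemma~\ref{lem:rigid}.

This proves (1), in view of $\TT''_w=\si\TT'_w\si$. It also proves (2), because $\Up_J=\sigma(\Up_J)$ has the same property for $w=\br_J$ by Theorem~\ref{thm:main}.

In (3) we have $\vs_j=\vs_l$ and $w\alpha_{\tau j}=\alpha_{\tau l}$. Since $T'_w$ commutes with $\Tb$, (T1) gives $T'_w(B_j)=B_l$. By \eqref{eq:iter}, $\TT'_w(B_j)=Z_{\underline w}B_lZ_{\underline w}^{-1}$. This element lies in $\tUi$, so it equals $B_l$ by Lemma~\ref{lem:rigid}. Conjugating by $\si$ gives the claim for $\TT''_w$.

For (4), let $k$ be black and let $\br_i\alpha_k=\alpha_l$. Then $s_k\br_i=\br_is_l$, and lengths add on both sides. Hence $T_k^{-1}T_{\br_i}^{-1}=T_{\br_i}^{-1}T_l^{-1}$. Apply $T_k^{-1}$ to \eqref{eq:main} and use \eqref{eq:inv}. This gives $T_k^{-1}\TT'_i=\TT'_iT_l^{-1}$ on $\tUi$, which is the remaining relation of the semidirect product. The second action is obtained by inverting the generators.
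\end{proof}

\begin{remark}\label{rem:bar}
The other two families $\widetilde\TT'_{i,+1}$ and $\widetilde\TT''_{i,-1}$ in \cite{WZ23} are by definition the conjugates of the two above by the bar involution of $\tUi$. They therefore satisfy the same relations, with the $T_k^{\pm1}$ conjugated in the same way.
\end{remark}

\subsection{Central reductions and modules}
Assume here that $\I$ has finite type. The algebra $\pi(\tUi)$ is Letzter's $\imath$quantum group $\U^\imath_\vs$ with parameter $(\vs_j)$. The intertwining relations in Theorem~\ref{thm:main} show that $\TT'_i$ and $\TT''_i$ preserve $\tUi\cap\ker\pi$. Hence the actions of $\Br(W_\bullet)\rtimes\Br(W^\circ)$ descend to $\U^\imath_\vs$.

By \cite[Lemma 2.5.1]{W21}, the $\imath$quantum group with any other parameter is isomorphic to $\U^\imath_\vs$. The isomorphism is the identity on the black part and rescales the other generators. Transporting the action gives the conjecture of Kolb and Pellegrini for all parameters.

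On a finite-dimensional $\U$-module of type $\mathbf1$, Lusztig's operators satisfy the braid relations and $T'_w(xv)=T'_w(x)T'_w(v)$ \cite[37.1.2, 39.4.3]{Lus93}. Define $\TT'_i(v)=\Up_iT'_{\br_i}(v)$. Then \eqref{eq:main} gives
\[
\TT'_i(xv)=\TT'_i(x)\TT'_i(v)\qquad(x\in\U^\imath_\vs).
\]
Moreover $\TT'_{i_1}\cdots\TT'_{i_m}(v)=Z_{\underline w}T'_w(v)$, so these operators satisfy the braid relations by Theorem~\ref{thm:braid}(1). Any other $\tau$-invariant parameter is reached by an automorphism of $\U$ which rescales the $E_j,F_j$.

\appendix
\section{The rank two formulas in finite type}\label{app}

In this appendix we evaluate the rule of Remark~\ref{rem:rule} for the entries of \cite[Table 3]{WZ23}, with nodes labelled as there. The formulas for $\TT''_i$ follow by applying $\si$. Nothing above depends on this appendix.

\subsection{Preparation}
Put $y=T'_{\br_i}(F_j)$ and $T'_l=T_l^{-1}$. For elements homogeneous in degree, write
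\[
\{x,z\}=xz-q^{-(\deg x,\deg z)}zx,\qquad D_x=\{x,\,\cdot\,\}.
\]
This bracket is preserved by every $T_w$. If $x$ and $z$ commute and have orthogonal degrees, then
\begin{equation}\label{eq:jac}
\{\{x,f\},z\}=\{x,\{f,z\}\}.
\end{equation}
Let $g\in\U^-$ be homogeneous and free of $F_k$, with $(\alpha_k,\deg g)=-r\epsilon_k$. Induction on $m$ gives
\begin{equation}\label{eq:sl2}
[E_k,D_{F_k}^m(g)]=[m]_k\,[r-m+1]_k\,D_{F_k}^{m-1}(g)\,K'_k,
\end{equation}
where $[m]_k$ is the quantum integer in $q_k$.

Let $\gamma=u\alpha_k$ with $u\in W_\bullet$ and $k\in\{i,\tau i\}$. Put
\[
F_\gamma=T_u(F_k),\quad B_\gamma=T_u(B_k),\quad b_\gamma=T_u(\sigma B_k),\quad \cK_\gamma=\vs_iK_\gamma K'_{-\theta\gamma}.
\]
These depend only on $\gamma$, because the stabilizer of $\alpha_k$ in $W_\bullet$ is generated by the $s_l$ with $c_{lk}=0$. The rule of Remark~\ref{rem:rule} replaces $b_\gamma$ by $B_\gamma$. Since $b_\gamma=F_\gamma+\vs_iK_\gamma T'_{u\bw}(E_{\tau k})$, we have
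\begin{equation}\label{eq:br}
\{b_\gamma,f\}=\{F_\gamma,f\}+\vs_iK_\gamma\,[T'_{u\bw}(E_{\tau k}),f]\qquad(f\in\U^-).
\end{equation}
The last term vanishes for $f=F_j$.

Next let $w=s_{l_1}\cdots s_{l_n}$ be a reduced word without the letter $j$. Put $f_t=T'_{l_1}\cdots T'_{l_{t-1}}(F_{l_t})$ and $r_t=-c_{l_tj}$. From $T'_l(F_j)=D_{F_l}^r(F_j)/[r]_l!$, where $r=-c_{lj}$, we get
\begin{equation}\label{eq:roots}
T'_w(F_j)=\frac{D_{f_n}^{r_n}}{[r_n]_{l_n}!}\cdots\frac{D_{f_1}^{r_1}}{[r_1]_{l_1}!}(F_j).
\end{equation}
Suppose that $w=\br_i$ and that $f_t$ has degree $\gamma=u\alpha_k$. Then $f_t=F_\gamma$. Indeed, a prefix $w'$ of $\br_i$ is shortest in $W_\bullet w'$, so $T_u^{-1}T'_{w'}=T'_{u^{-1}w'}$ and (T1) applies. Thus $y$ can be read off from the letters of $\br_i$ which are adjacent to $j$.

\subsection{Types AI$_2$, CI$_2$ and G$_2$}
Here $\br_i=s_i$. Put $r=-c_{ij}$. By \eqref{eq:br} and \eqref{eq:sl2}, we have $\TT'_i(B_j)=X_r/[r]_i!$, where $X_{-1}=0$, $X_0=B_j$ and
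\[
X_{m+1}=\{B_i,X_m\}-q_i^{r-2m+2}\,[m]_i\,[r-m+1]_i\,X_{m-1}\cK_i.
\]
The values $r=1,2,3$ give the three entries.

\subsection{Entries with one bracket}
In the following cases \eqref{eq:roots} reads $y=\{F_\gamma,F_j\}$. Hence $\TT'_i(B_j)=\{B_\gamma,B_j\}$.
\[
\begin{array}{c|c|c|c}
\text{type}&(i,j)&\text{word for }\br_i&\gamma\\ \hline
\mathrm{AII}_5&(4,2)&4354&s_3\alpha_4\\
\mathrm{EIV}&(1,5)&12346321&s_4s_3s_2\alpha_1\\
\mathrm{AIII}_n&(1,2)&1\,n&\alpha_1\\
\mathrm{DIII}_5&(2,4)&2132&s_3\alpha_2\\
\mathrm{EIII}&(6,1)&632436&s_2s_3\alpha_6
\end{array}
\]

\subsection{Entries with two brackets}
In the following cases there is a simply laced path $k=k_0,k_1,\dots,k_m,j$, with $k\in\{i,\tau i\}$ and $k_1,\dots,k_m$ black. Put
\[
u=s_{k_m}\cdots s_{k_1},\qquad\gamma=u\alpha_k,\qquad\gamma'=u\bw\alpha_{\tau k}.
\]
In the last row, $p=s_5\cdots s_n\cdots s_5$.
\[
\begin{array}{c|c|c|c|c|c}
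\text{type}&(i,j)&\text{word for }\br_i&k&u&\gamma'\\ \hline
\mathrm{BI}_n,\ \mathrm{DI}_n,\ \mathrm{DIII}_4&(2,1)&2\,(\text{black letters})\,2&2&1&\bw\alpha_2\\
\mathrm{AIII}_3&(1,2)&13&1&1&\alpha_3\\
\mathrm{AIII}_n&(2,1)&2\cdots(n-1)\cdots2&2&1&\bw\alpha_{n-1}\\
\mathrm{EIII}&(1,6)&123454321&1&s_3s_2&s_4\alpha_5\\
\mathrm{DIII}_5&(4,2)&54354&5&s_3&\alpha_4\\
\mathrm{CII}_n&(4,2)&4\,p\,4\,3\,4\,p\,4&4&s_3&p\alpha_4
\end{array}
\]
In every row $y=\{F_{\gamma'},v\}$ with $v=\{F_\gamma,F_j\}$. For the first four rows this is \eqref{eq:roots}. For the last two, \eqref{eq:roots} gives $y=\{f,F_2\}$, where $f=T'_{w'}(F_3)$ and $w'$ is the part of the word before the letter $3$. A second use of \eqref{eq:roots} gives $f=\{F_{\gamma'},F_\gamma\}$, and then \eqref{eq:jac} applies.

Put $g=T'_{u^{-1}}(F_j)$. Then $v=T'_{k_0}\cdots T'_{k_m}(F_j)=\{F_k,g\}$. The braid relations show that $T'_{k_1},\dots,T'_{k_m}$ fix $v$. So \eqref{eq:sl2} gives
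\[
[T'_u(E_k),v]=T'_u[E_k,v]=T'_u(g)K'_\gamma.
\]
By \eqref{eq:br},
\[
\{b_{\gamma'},\{b_\gamma,F_j\}\}=y+q^{-(\gamma',\alpha_j)}\,T'_u(g)\,\cK_{\gamma'}.
\]
Therefore
\begin{equation}\label{eq:two}
\TT'_i(B_j)=\{B_{\gamma'},\{B_\gamma,B_j\}\}-q^{-(\gamma',\alpha_j)}\,T'_uT'_{u^{-1}}(B_j)\,\cK_{\gamma'}.
\end{equation}
In type CII$_n$ the element $b_{\gamma'}$ commutes with $F_2$. So the first term may also be written as $\{\{B_{\gamma'},B_\gamma\},B_2\}$.

\subsection{Type CII$_4$}
For $(i,j)=(4,2)$ we have $\br_4=s_4s_3s_4$ and
\[
y=\{\{F_4,F_3\},F_2\}=\{F_4,T'_3(F_2)\}.
\]
Since $[T'_3(E_4),T'_3(F_2)]=0$, formula \eqref{eq:br} allows us to replace $F_4$ by $b_{\alpha_4}$. The latter commutes with $F_2$. Hence $\TT'_4(B_2)=\{\{B_4,F_3\},B_2\}$.

For $(i,j)=(2,4)$ we have $\br_2=s_2s_1s_3s_2$ and $y=D^2_{F_\gamma}(F_4)/[2]_3$, where $\gamma=s_3\alpha_2$. Here $T'_1(E_2)=E_2E_1-q^{-1}E_1E_2$ and $[E_2,F_\gamma]=F_3K'_2$. It follows that
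\[
[T'_1(E_2),\{F_\gamma,F_4\}]=(q-q^{-1})\{F_3,F_4\}E_1K'_2.
\]
The element $K_\gamma$ commutes with the right side, so \eqref{eq:br} gives
\begin{equation}\label{eq:C4}
\TT'_2(B_4)=\frac1{[2]_3}\Big(\{B_\gamma,\{B_\gamma,B_4\}\}-(q-q^{-1})\{F_3,B_4\}E_1\cK_\gamma K_1'^{-1}\Big).
\end{equation}

\begin{remark}
These formulas agree with Table 3 in the arXiv version of \cite{WZ23}, except for two constants. In type CII$_n$, the last term of \eqref{eq:two} has coefficient $-1$, as in type DIII$_5$, whereas the table has $-q_2$. In type CII$_4$, the table omits the factor $1/[2]_3$ in \eqref{eq:C4}, which comes from the divided power in $T'_3(F_4)$.
\end{remark}

\end{document}
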